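\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\overline{\alpha}}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Real moments of spanning tree counts]{Real moments of the number of spanning trees in random series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every real $t$, the $t$-th moment of the number of spanning trees of a uniform connected labelled series-parallel graph on $n$ vertices is
$$s(t)\varrho(t)^{-n}(1+O(1/n)),$$
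where $s$ and $\varrho$ are analytic. This yields a local limit theorem and sharp large deviation estimates for all growth rates strictly between the extremes $1$ and $(3+\sqrt5)/2$. For 2-connected graphs an estimate of the same form holds when $t>-2$, but not for all $t$: when $t\le-7/2$, a factor $n^{t+3/2}$ appears.
\end{abstract}
\maketitle

\section{Introduction}

The number of spanning trees of a sparse random graph usually fluctuates over many orders of magnitude, so that its mean is determined by atypical graphs. To describe its distribution one needs a continuum of moments. We obtain them here for \emph{series-parallel} (SP) graphs, the graphs with no $K_4$ minor. Graphs are simple and labelled, and random graphs are uniform among those with a given number of vertices.

Let $X_n$ and $Z_n$ count the spanning trees of a random connected and a random 2-connected SP graph on $n$ vertices. Both classes were enumerated by Bodirsky, Gim\'enez, Kang and Noy~\cite{BGKN}. The main theorem of Ehrenm\"uller and Ru\'e~\cite{ER} states that
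$$\Ex[X_n]\sim s\varrho^{-n},\qquad \Ex[Z_n]\sim p\varpi^{-n},$$
with $\varrho^{-1}\approx2.08415$ and $\varpi^{-1}\approx2.25829$. They also found the order of $\Ex[Z_n^2]$. Their method counts graphs with marked spanning trees. It is therefore confined to positive integer moments, and they left the limit law open.

Ralaivaosaona, Requil\'e and Wagner~\cite{RRW} later proved a central limit theorem for sums of block weights in subcritical classes, and $\log X_n$ is such a sum. Log-normal laws for random 2-trees were announced by Teufl and Wagner~\cite{TW}. We know of no earlier asymptotic formula for a non-integer or negative moment of $X_n$ or $Z_n$, or for their large deviation probabilities.

\subsection*{Our results.}
Our main theorem extends the estimate of~\cite{ER} for connected graphs to the whole real line.

\begin{theorem}\label{thm:main}
There are real-analytic functions $s,\varrho\colon\mathbb R\to(0,\infty)$ such that, locally uniformly in $t\in\mathbb R$,
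$$\Ex[X_n^t]=s(t)\,\varrho(t)^{-n}\,(1+O(1/n)).$$
\end{theorem}

The same statement for $Z_n$ is false, because a phase transition takes place.

\begin{theorem}\label{thm:2conn}
\emph{(i)} There are real-analytic functions $p,\varpi\colon(-2,\infty)\to(0,\infty)$ such that, locally uniformly in $t>-2$,
$$\Ex[Z_n^t]=p(t)\,\varpi(t)^{-n}\,(1+O(1/n)).$$
\emph{(ii)} For every $t\le-7/2$ there are $p(t),\varpi(t)>0$ such that
$$\Ex[Z_n^t]=p(t)\,n^{t+3/2}\,\varpi(t)^{-n}\,(1+o(1)).$$
\end{theorem}

We do not determine the behaviour of $\Ex[Z_n^t]$ for $-7/2<t\le-2$.

Our estimates extend to complex $t$, which gives access to the distributions. Let $(W_n,\cT,\Lambda,c)$ stand for either $(X_n,\mathbb R,-\log\varrho,s)$ or $(Z_n,(-2,\infty),-\log\varpi,p)$.

\begin{theorem}\label{thm:law}
In both cases $\Lambda''>0$ on $\cT$, and the following hold.
\begin{enumerate}
\item[(i)] The distribution function of $(\log W_n-n\Lambda'(0))/\sqrt{n\Lambda''(0)}$ is uniformly within $O(n^{-1/2})$ of the standard normal one.
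\item[(ii)] For fixed $\lambda>1$, locally uniformly in $t\in\cT$,
$$\Pb\big[e^{n\Lambda'(t)}\le W_n\le\lambda e^{n\Lambda'(t)}\big]\sim\frac{c(t)\,e^{-n(t\Lambda'(t)-\Lambda(t))}}{\sqrt{2\pi n\Lambda''(t)}}\int_1^\lambda v^{-t-1}\,dv.$$
\item[(iii)] For $W_n=X_n$, the function $e^{\Lambda'}$ maps $\mathbb R$ onto $\big(1,(3+\sqrt5)/2\big)$.
\end{enumerate}
\end{theorem}

The endpoints in (iii) are the smallest and the largest possible growth rates of the number of spanning trees of connected SP graphs. For $X_n$, the convergence in (i) is due to~\cite{RRW}.

We record the effective resistance of each network, which leads to an equation for a measure-valued generating function. Infinite systems of equations were studied in~\cite{DGM} and applied to SP graphs in~\cite{DRR}. We gain compactness by using holomorphic test functions, as Mayer~\cite{Mayer} did for continued fractions. The main difficulty is to control the solution at its singularity when $t<0$. For this we adapt an idea of Crandall and Rabinowitz~\cite{CR} from elliptic equations, and derive a priori bounds from stability.

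\subsection*{Organisation.}
Sections~\ref{sec:prel} and~\ref{sec:analytic} collect the combinatorial and analytic tools. Section~\ref{sec:moments} proves Theorems~\ref{thm:main}, \ref{thm:2conn}(i) and~\ref{thm:law}. Section~\ref{sec:negative} proves Theorem~\ref{thm:2conn}(ii), and Section~\ref{sec:concluding} lists what remains open.

\section{Combinatorial Preliminaries}\label{sec:prel}

\subsection*{Notation.}
Let $\tau(G)$ be the number of spanning trees of $G$. For $t\in\mathbb C$, let $C(x,t)$ and $B(x,t)$ be the exponential generating functions of connected and of 2-connected SP graphs, weighted by $\tau(G)^t$. The single edge is counted in $B$. Primes on these series denote derivatives in $x$.

For real $t$, let $R=R(t)$ be the radius of convergence of $B$. An SP graph has fewer than $2n$ edges, so $1\le\tau(G)\le4^n$. Since $0<R(0)<\infty$ by~\cite{BGKN}, the function $R$ is positive, finite and continuous.

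For a measure $\mu$ on $[0,\infty)$ we write $|\mu|$ for its mass, $\pair g\mu=\int g\,d\mu$, and $g\cdot\mu$ for the measure with density $g$ with respect to $\mu$. The letter $z$ denotes the variable of integration. \emph{Products, powers and exponentials of measures refer to additive convolution}, with unit $1=\delta_0$. On measures on $(0,\infty)$ we define an involution $J=J_t$ by
$$\pair g{J\mu}=\pair{z^tg(1/z)}{\mu}.$$

\subsection*{Graph decompositions}
We use three standard decompositions; see~\cite{BGKN,CFKS,ER}. First, $\tau$ is multiplicative over blocks, so
\begin{equation}\label{eq:CB}
xC'(x,t)=x\exp\big(B'(xC'(x,t),t)\big).
\end{equation}

Second, a \emph{network} is a connected simple graph with two unlabelled, ordered poles, which becomes a 2-connected SP multigraph when an edge is added between the poles. A \emph{series} network is a chain of at least two non-series networks, its \emph{pieces}. We regard a non-series network as having one piece. A \emph{non-series} network is obtained by merging, at the poles, a set of series networks and possibly one edge, the \emph{root edge}. These are its \emph{components}. All choices are allowed, except the empty one and a single series network. Both representations are unique.

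The \emph{size} $\ell(N)$ of a network $N$ is its number of vertices minus one. Let $f(N)$ count its spanning forests with two trees, one at each pole. Then $r(N)=f(N)/\tau(N)$ is the effective resistance between the poles. In a chain, $\tau$ is multiplicative, while $r$ and $\ell$ are additive. Under merging, $f$ is multiplicative and $1/r$ is additive. In particular, merging $N$ and $N'$ gives $\tau(N)\tau(N')(r(N)+r(N'))$ spanning trees. The resistance is at most the distance between the poles and at least the reciprocal of the degree of a pole. Hence $r^{\pm1}\le\ell$. The number of edges lies between $\ell$ and $2\ell$.

Third, Tutte's decomposition assigns a tree of \emph{bricks} to each 2-connected SP graph $G$ on $n\ge3$ vertices. The R-bricks are the representations of $G$ as a ring of at least three non-series networks. The M-bricks are its representations as a merging of at least three components. Each edge of the tree splits $G$ into two networks whose sizes add up to $n$. Each network around a brick is a single edge or the far side of a tree edge at that brick.

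\subsection*{Equations for networks}
Put $w(N)=\tau(N)^tx^{\ell(N)-1}/(\ell(N)-1)!$ and
$$\alpha=\sum_{Q\text{ non-series}}w(Q)\,\delta_{r(Q)},\qquad\sigma=\sum_{S\text{ series}}w(S)\,\delta_{r(S)},\qquad\beta=J\sigma,$$
and let $a=\pair1\alpha$ and $b=\pair1\beta$. Applying $J$ replaces $\tau^t$ by $f^t$ and $r$ by $1/r$. Therefore
\begin{equation}\label{eq:system}
\sigma=\sum_{k\ge2}x^{k-1}\alpha^k,\qquad J\alpha=(1+\delta_1)e^\beta-1-\beta.
\end{equation}

The networks with a root edge contribute $\eta=J(\delta_1e^\beta)$ to $\alpha$. For such a network, $f$ counts the spanning trees through the root edge. Each spanning tree has $n-1$ edges, so double counting (Foster's identity) gives
\begin{equation}\label{eq:foster}
xB'-B=\tfrac12x^2\pair z\eta.
\end{equation}

Let $t$ be real. Coefficientwise we have $\pair z\eta\le a\le B''$, so $a$ has radius of convergence $R$. Moreover,
\begin{equation}\label{eq:strict}
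B''-a\text{ is a nonzero series with nonnegative coefficients,}
\end{equation}
because $K_4$ minus an edge, with its non-adjacent vertices as poles, is not a network. Adding the root edge to a series network multiplies $\tau$ by $1+r\le1+\ell$. Hence $\sum_N\ell(N)^mw(N)<\infty$ for all $m$ and all $0<x<R$. In particular $|\sigma|<\infty$, which forces $xa<1$. Thus
$$R\le Ra(R)\le1.$$
We call $t$ \emph{regular} if $Ra(R)<1$.

Finally, put
$$K=\sum_{k\ge1}(k+1)(x\alpha)^k,\qquad H=(1+\delta_1)e^\beta-1=J(\alpha+\sigma),\qquad M\mu=J(H\,J\mu).$$
Multiplication by $K$ completes a marked piece to a series network. The operator $M$ completes a marked series component to a non-series network. Let $\ba$ be defined like $\alpha$, with each network also weighted by its number of edges. Then
\begin{equation}\label{eq:pointed}
\ba=\eta+MK\ba,\qquad\eta\le\alpha\le\ba.
\end{equation}

\section{Analytic Background}\label{sec:analytic}

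We use two standard results. The first is the Transfer Theorem~\cite[Chapter VI]{FS}. If $F$ is bounded and holomorphic in $\{|x|<1+\delta\}\setminus[1,\infty)$ and $F=F_0+F_1\xi+F_2\xi^2+O(\xi^3)$ with $\xi=\sqrt{1-x}$, then $[x^n]F=-F_1n^{-3/2}/(2\sqrt\pi)+O(n^{-5/2})$. The conclusion is uniform in a parameter if the hypotheses are.

The second is Hwang's Quasi-Powers Theorem~\cite[Theorem IX.8]{FS}. Suppose that $\Ex[W_n^t]=c(t)e^{n\Lambda(t)}(1+O(1/n))$ uniformly in a complex neighbourhood of $0$, with $c,\Lambda$ holomorphic and $\Lambda''(0)>0$. Then the conclusion of Theorem~\ref{thm:law}(i) holds.

We also need a Banach space form of the usual square-root schema (compare~\cite{CR,DGM}). Subscripts on $\Phi$ and $\Psi$ denote derivatives.

\begin{lemma}\label{lem:schema}
Let $E$ be a complex Banach space, let $\Omega\subset\mathbb C^2\times E$ be open, and let $\Phi\colon\Omega\to E$ and $\Psi\colon\Omega\to\mathbb C$ be holomorphic. Let $u(x,t)=\sum u_n(t)x^n$ be a holomorphic solution of $u=\Phi(x,t,u)$ near $(0,t_0)$. Suppose that $\sum\|u_n(t_0)\|x_0^n<\infty$ for some $x_0>0$, and that $(x,t_0,u(x,t_0))\in\Omega$ for $|x|\le x_0$. Write $L_x$ for $\Phi_u$ at this point, and put $\psi_n(t)=[x^n]\Psi(x,t,u(x,t))$.
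\begin{enumerate}
\item[(a)] If $I-L_x$ is invertible for all $|x|\le x_0$, then $\psi_n(t)=O((x_0+\delta)^{-n})$ for some $\delta>0$, uniformly near $t_0$.
\item[(b)] Suppose that $I-L_x$ is invertible for all $|x|\le x_0$ with $x\ne x_0$. Suppose that $L_{x_0}$ is compact, that it fixes a vector $\nu$, and that the fixed space of its adjoint is spanned by one functional $h$. Suppose also that $\pair h\nu$, $\pair h{\Phi_x}$, $\pair h{\Phi_{uu}(\nu,\nu)}$ and $\Psi_u(\nu)$ are nonzero at $x=x_0$. Then, uniformly near $t_0$,
$$\psi_n(t)=\psi(t)\,n^{-3/2}x_0(t)^{-n}(1+O(1/n)),$$
where $\psi(t)$ and $x_0(t)$ are holomorphic and nonzero, and $x_0(t_0)=x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=t_0$ the equation holds on the closed disc, by the identity theorem and continuity. Wherever $I-L_x$ is invertible, the Implicit Function Theorem extends $u$ to a neighbourhood of $(x,t_0)$. These extensions agree by local uniqueness. Compactness of the disc and Cauchy's estimate give (a).

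For (b), normalise $\pair h\nu=1$ and put $u_*=u(x_0,t_0)$. Consider the equations $u=\Phi(x,t,u)$ and $\pair h{u-u_*}=\zeta$ in the unknowns $(u,x)$. Their linearisation is
$$(\mu,y)\mapsto\big((I-L_{x_0})\mu-y\Phi_x,\ \pair h\mu\big).$$
By the Fredholm alternative, $I-L_{x_0}$ has kernel $\mathbb C\nu$ and range $\ker h$, so this map is bijective. Hence the solutions near $(u_*,x_0)$ are holomorphic functions of $(\zeta,t)$. Differentiating twice at $(0,t_0)$ gives
$$x_\zeta=0,\qquad u_\zeta=\nu,\qquad x_{\zeta\zeta}=-\pair h{\Phi_{uu}(\nu,\nu)}/\pair h{\Phi_x}\ne0.$$
Let $x_0(t)$ be the nearby critical value of $\zeta\mapsto x(\zeta,t)$. We can replace $\zeta$ by a holomorphic coordinate $\xi$ in which $x=x_0(t)(1-\xi^2)$. By continuity, and after a choice of sign, $u(x,t_0)$ is the solution with $\xi=\sqrt{1-x/x_0}$ for $|x|\le x_0$ close to $x_0$.

Glue the branch $\xi=\sqrt{1-x/x_0(t)}$ to finitely many of the extensions from (a), covering the rest of the disc. For $t$ near $t_0$, this continues $u$ to a fixed larger disc slit along $x_0(t)[1,\infty)$. Near the branch point, $\Psi$ is holomorphic in $(\xi,t)$. Its $\xi$-derivative at $(0,t_0)$ is a nonzero multiple of $\Psi_u(\nu)$. The Transfer Theorem completes the proof.
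\end{proof}

\section{Moments of the number of spanning trees}\label{sec:moments}

\subsection{Bounds at the radius of convergence}
In this subsection $t$ is real and $0<x<R$. We write $\theta=-t$. Constants $A$ do not depend on $x$, so our bounds pass to $x=R$ by monotone convergence.

\begin{lemma}\label{lem:small}
If $\theta\ge7/2$, then $b<0.15$, $\pair{z^{-\theta}}{K(\alpha+\sigma)}<0.999$, and $|\ba|\le A$.
\end{lemma}

\begin{proof}
By convexity,
\begin{equation}\label{eq:jensen}
(r_1+\dots+r_k)^{-\gamma}\le k^{-\gamma-1}(r_1^{-\gamma}+\dots+r_k^{-\gamma})\qquad(\gamma>0).
\end{equation}
Since $xa<1$ and $\pair{z^{-\theta}}\alpha=|J\alpha|=2e^b-1-b$, we get
$$x^{k-1}\pair{z^{-\theta}}{\alpha^k}\le k^{-7/2}(2e^b-1-b).$$
Summing over $k\ge2$ gives $b\le(\zeta(7/2)-1)(2e^b-1-b)$. Now $\zeta(7/2)=1.12673\ldots$ and $2e^{0.15}-1.15<1.174$, so this inequality excludes $b=0.15$. As $b$ is continuous in $x$ and vanishes at $0$, we have $b<0.15$.

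Next, $K(\alpha+\sigma)=\sum_{k\ge2}\big(\frac{k(k+1)}2-1\big)x^{k-1}\alpha^k$. With $\zeta(3/2)=2.61237\ldots$ and $\zeta(5/2)=1.34148\ldots$ we obtain
$$\pair{z^{-\theta}}{K(\alpha+\sigma)}\le1.174\Big(\frac{\zeta(3/2)+\zeta(5/2)}2-\zeta(7/2)\Big)<1.174\cdot0.8503<0.999.$$
Finally, $|MK\ba|=\pair{z^{-\theta}}{K(\alpha+\sigma)\ba}\le0.999|\ba|$. Hence \eqref{eq:pointed} gives $|\ba|\le1000a\le1000/R$.
\end{proof}

For other negative exponents we use Laplace transforms $\widehat\mu(v)=\pair{e^{-vz}}\mu$ and the measure $d\mathfrak m=v^{\theta-1}dv/\Gamma(\theta)$ on $(0,\infty)$. This is the radial form of the classical representation of $\tau^{-\theta}$ as a Gaussian integral in dimension $2\theta$; see~\cite{UF}. Note that
\begin{equation}\label{eq:mass}
\int\widehat{J\alpha}\dm=\pair{z^{-\theta}}{J\alpha}=a.
\end{equation}

\begin{lemma}\label{lem:energy}
If $\theta>0$, then
$$\int\Big(\frac{d\widehat\alpha}{dv}\Big)^2\widehat K\dm\le\frac{16a}9\qquad\text{and}\qquad\int\Big(\frac{d\widehat\beta}{dv}\Big)^2\widehat H\dm\le\frac a9.$$
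\end{lemma}

\begin{proof}
Put $(\mu,\nu)=\pair{z^{-\theta}}{\mu\nu}=\int\widehat\mu\,\widehat\nu\dm$. The identity $zz'(1/z+1/z')=z+z'$ shows that $(J\mu,J\nu)=(\mu,\nu)$. Thus
$$(\mu,K\nu)=\int\widehat\mu\,\widehat\nu\,\widehat K\dm\qquad\text{and}\qquad(\mu,M\nu)=\int\widehat{J\mu}\,\widehat{J\nu}\,\widehat H\dm$$
are symmetric positive forms. Their norms $\|\cdot\|_K$ and $\|\cdot\|_M$ are monotone on positive measures. We claim that
\begin{equation}\label{eq:stable}
\|K\mu\|_M\le\|\mu\|_K\ \text{ if }0\le\mu\le\ba,\qquad\|M\mu\|_K\le\|\mu\|_M\ \text{ if }0\le\mu\le K\ba.
\end{equation}
To see this, apply $K$ and $M$ alternately to $\mu$ and record the corresponding norms. By \eqref{eq:pointed}, the measures stay below $\ba$ and $K\ba$ in turn. These have finite norms because $x<R$, so the sequence is bounded. It is also log-convex, since
$$\|K\mu\|_M^2=(\mu,KMK\mu)\le\|\mu\|_K\|MK\mu\|_K,$$
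and likewise with $K$ and $M$ exchanged. A bounded log-convex sequence is non-increasing, which proves \eqref{eq:stable}.

By Cauchy--Schwarz, \eqref{eq:mass}, the bound $J\alpha\le H$ and \eqref{eq:stable},
$$\|\alpha\|_K^2=\int\widehat{J\alpha}\,\widehat{JK\alpha}\dm\le\sqrt a\,\|K\alpha\|_M\le\sqrt a\,\|\alpha\|_K.$$
Hence $\|\alpha\|_K\le\sqrt a$.

Two or more positive numbers satisfy $(\sum1/r_i)^{-1}\le\frac14\sum r_i$, and a network with a root edge has $r\le1$. Comparing the contributions of each network, we find
$$z\cdot\alpha\le\alpha+\tfrac14MK(z\cdot\alpha),\qquad z^{-1}\cdot\sigma\le\tfrac14K(z^{-1}\cdot\alpha),\qquad z^{-1}\cdot\alpha\le\alpha+M(z^{-1}\cdot\sigma).$$
Since $z^{\pm1}\cdot\alpha\le\ba$ and $z^{-1}\cdot\sigma\le K\ba$, we may use \eqref{eq:stable}. It yields
$$\|z\cdot\alpha\|_K\le\sqrt a+\tfrac14\|z\cdot\alpha\|_K,\qquad\|z^{-1}\cdot\sigma\|_M\le\tfrac14\big(\sqrt a+\|z^{-1}\cdot\sigma\|_M\big).$$
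These give the two assertions, because $J(z^{-1}\cdot\sigma)=z\cdot\beta$.
\end{proof}

\begin{lemma}\label{lem:regular}
Every $t>-2$ is regular.
\end{lemma}

\begin{proof}
Let $t\ge0$. Adding the root edge to a series network $S$ gives a non-series network with at least $f(S)$ spanning trees, so $b\le a$. If $Ra(R)=1$, then at $x=R$ the measure $R\alpha$ is a probability measure. Then $Rb=\sum_{k\ge2}\pair{z^t}{(R\alpha)^k}=\infty$, a contradiction.

Let $0<\theta<2$ and put $\chi(v)=1-x\widehat\alpha(v)$. This function is increasing, and $\widehat K=\chi^{-2}-1$. We have $\chi(0)=1-xa$, and $\chi(1)\ge x(1-1/e)$ because $\alpha\ge\delta_1$. By Cauchy--Schwarz and Lemma~\ref{lem:energy},
$$\int_{\chi(0)}^{\chi(1)}\sqrt{y^{-2}-1}\,dy=\int_0^1\chi'(v)\widehat K(v)^{1/2}dv\le A\Big(\int_0^1v^{1-\theta}dv\Big)^{1/2}<\infty.$$
So $1-xa$ stays bounded away from $0$ as $x\uparrow R$.
\end{proof}

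\begin{lemma}\label{lem:moments}
If $t$ is any regular exponent, then at $x=R$ we have $\pair{z^m+z^{-m}}\alpha<\infty$ for all $m$.
\end{lemma}

\begin{proof}
Regularity and the inequality $r_1+\dots+r_k\ge\sqrt{r_1r_2}$ give
\begin{equation}\label{eq:square}
\pair{z^{-m}}\sigma\le A\pair{z^{-m/2}}\alpha^2\qquad(m\ge0).
\end{equation}

We first show that $b\le A$. For $t\ge0$ we saw that $b\le a$, and Lemma~\ref{lem:small} covers $\theta\ge7/2$. Let $0<\theta<4$, and choose $\gamma$ with $\max(0,\theta-2)<\gamma<\theta/2$. The quantity $\widehat\beta(1)=\pair{z^{-\theta}e^{-1/z}}\sigma\le A|\sigma|$ is bounded, and $\widehat H(v)\ge e^{\widehat\beta(v)-v}$. For $v\le1$, Cauchy--Schwarz and Lemma~\ref{lem:energy} give
$$e^{\widehat\beta(v)/2}=e^{\widehat\beta(1)/2}+\frac12\int_v^1|\widehat\beta'(y)|e^{\widehat\beta(y)/2}dy\le A+A\Big(\int_v^1y^{1-\theta}dy\Big)^{1/2}\le Av^{-\gamma/2}.$$
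Thus $\widehat{J\alpha}(v)\le2e^{\widehat\beta(v)}\le Av^{-\gamma}$ for $v\le1$. Using \eqref{eq:mass} for $v\ge1$, we get
$$\pair{z^{-\theta/2}}\alpha=\pair{z^{-\theta/2}}{J\alpha}=\frac1{\Gamma(\theta/2)}\int_0^\infty\widehat{J\alpha}(v)\,v^{\theta/2-1}dv\le A.$$
Now \eqref{eq:square} bounds $b=\pair{z^{-\theta}}\sigma$.

Fix $m\ge|t|+1$. We use \eqref{eq:system}, the bound on $b$, regularity, and the inequality $\pair{z^{m+t}}{\mu^k}\le k^{m+t}|\mu|^{k-1}\pair{z^{m+t}}\mu$. They give
\begin{align*}
\pair{z^{-m}}\alpha&=\pair{z^{m+t}}{J\alpha}\le A+A\pair{z^{m+t}}\beta=A+A\pair{z^{-m}}\sigma\le A+A\pair{z^{-m/2}}\alpha^2,\\
\pair{z^{-m}}\beta&=\pair{z^{m+t}}\sigma\le A\pair{z^{m+t}}\alpha=A\pair{z^{-m}}{J\alpha}\le A+A\pair{z^{-m/2}}\beta^2.
\end{align*}
The last step is proved like \eqref{eq:square}, from $J\alpha=\delta_1e^\beta+\sum_{k\ge2}\beta^k/k!$. For $\mu\in\{\alpha,\beta\}$ and $\delta>0$,
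$$\pair{z^{-m/2}}\mu^2\le2\delta^{-m}|\mu|^2+2\mu((0,\delta))\pair{z^{-m}}\mu.$$
The measure $\mu$ is dominated by its value at $x=R$, which is finite. So $\mu((0,\delta))\to0$ as $\delta\to0$, uniformly in $x$, and the last term can be absorbed. This bounds $\pair{z^{-m}}\alpha$ and $\pair{z^{-m}}\beta$, and then also $\pair{z^{m+t}}\alpha$.
\end{proof}

\subsection{Singular behaviour of networks}
Fix a regular $t_0$, put $R=R(t_0)$, and choose an integer $d>|t_0|$. Let $\Sigma=\{z\ne0:|\arg z|<\pi/4\}$. For $i,j\ge0$ put
$$\omega_{i,j}(z)=\max(1,|z|)^i\max(1,1/|z|)^j.$$
Let $\cH_{i,j}$ be the Banach space of holomorphic functions on $\Sigma$ with finite norm $\sup|g|/\omega_{i,j}$. Let $E_{i,j}$ be the closed span of the evaluations $\delta_z$, $z\in\Sigma$, in the dual of $\cH_{i,j}$.

The map $z\mapsto\delta_z$ is holomorphic and $\|\delta_z\|\le\omega_{i,j}(z)$. It follows that $E_{i,j}^*=\cH_{i,j}$, and that every measure on $(0,\infty)$ which integrates $\omega_{i,j}$ defines an element of $E_{i,j}$. We use the natural bounded maps that lower the indices without mention.

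For $z,z'\in\Sigma$ we have $|z+z'|\ge\max(|z|,|z'|)$, and so $\omega_{i,j+j'}(z+z')\le2^i\omega_{i,j}(z)\omega_{i,j'}(z')$. Hence the rules $\delta_z\delta_{z'}=\delta_{z+z'}$ and $J\delta_z=z^t\delta_{1/z}$ extend to bounded maps
\begin{equation}\label{eq:maps}
E_{i,j}\times E_{i,j'}\to E_{i,j+j'},\qquad J\colon E_{i,j}\to E_{j-d,i-d}\quad(i,j\ge d,\ |\Re t|<d).
\end{equation}
The second map is holomorphic in $t$. Put $E=E_{4d,4d}$ and $\omega=\omega_{4d,4d}$. Let $\Omega$ be the open set of all $(x,t,\alpha)\in\mathbb C^2\times E$ such that $|\Re t|<d$ and multiplication by $x\alpha$ has spectral radius less than $1$ on $E$. On $\Omega$ define
$$\Phi(x,t,\alpha)=J\big((1+\delta_1)e^\beta-1-\beta\big),\qquad\text{where }\beta=J\sum_{k\ge2}x^{k-1}\alpha^k.$$

\begin{lemma}\label{lem:compact}
The map $\Phi\colon\Omega\to E_{5d,6d}$ is holomorphic, and $\Phi_\alpha=MK$ is compact as an operator on $E$. For $|x|\le R$ and $\Re t=t_0$, the series $\alpha(x,t)$ converges absolutely in $E$, the point $(x,t,\alpha(x,t))$ lies in $\Omega$, and $\alpha=\Phi(x,t,\alpha)$.
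\end{lemma}

\begin{proof}
By \eqref{eq:maps} we have, successively and with holomorphic dependence,
$$\sigma\in E_{4d,8d},\qquad\beta\in E_{7d,3d},\qquad\delta_1e^\beta+\sum_{k\ge2}\beta^k/k!\in E_{7d,6d},\qquad\Phi\in E_{5d,6d}.$$

For $z\in\Sigma$, the map $g\mapsto g(\cdot+z)$ is compact from $\cH_{3d,8d}$ to $\cH_{4d,4d}$. Indeed, bounded parts of $z+\Sigma$ are relatively compact in $\Sigma$, so Montel's theorem applies there, and the ratio of the weights tends to $0$ at infinity. So multiplication by $\delta_z$ is compact from $E$ to $E_{3d,8d}$. By approximation in norm, so is multiplication by $K\in E$. Since $H\in E_{7d,3d}$, the operator $M$ maps $E_{3d,8d}$ boundedly to $E_{4d,6d}$. Hence $MK$ is compact on $E$.

The total variation of $\alpha(x,t)$ is dominated by $\alpha_0=\alpha(R,t_0)$. Lemma~\ref{lem:moments} gives absolute convergence, and also $\|(x\alpha)^k\|\le R^k\pair\omega{\alpha_0^k}=O\big(k^{4d}(Ra(R))^k\big)$. So the point lies in $\Omega$, and the equation is \eqref{eq:system}.
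\end{proof}

Write $L_{x,t}$ for $MK$ evaluated at $\alpha(x,t)$, and put $L=L_{R,t_0}$. Let $k(N)$ be the number of pieces of $N$. For $r>0$ the adjoint is
\begin{equation}\label{eq:adjoint}
L_{x,t}^*g(r)=\sum_{N,N'}(k(N)+1)\,x\,w(N)w(N')\,\big(r+r(N)+r(N')\big)^t\,g\big(\phi_{N,N'}(r)\big),
\end{equation}
where $N,N'$ range over all networks and
$$\frac1{\phi_{N,N'}(r)}=\frac1{r+r(N)}+\frac1{r(N')}.$$
Merging $m$ paths of length $k\ge2$ gives resistance $k/m$, so every positive rational is the resistance of a network. Hence, for each $r$, the points $\phi_{N,N'}(r)$ are dense in $(0,\infty)$.

\begin{lemma}\label{lem:spectrum}
There is a positive measure $\nu$ on $(0,\infty)$ with $\pair\omega\nu=1$ for which the following holds. Suppose that $|x|\le R$, $\Re t=t_0$, and $I-L_{x,t}$ is not invertible. Then $(x,t)=(R,t_0)$, the fixed space of $L^*$ is spanned by a function $h$ that is positive on $(0,\infty)$, and $L\nu=\nu$.
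\end{lemma}

\begin{proof}
For $0<x<R$ and $t=t_0$, put $\nu_x=\ba/\pair\omega\ba$. The denominator is at least $1$. Let $\omega^+=z^{5d}+z^{-5d}$. As $L$ maps $E$ boundedly to $E_{5d,6d}$, we have $L_{x,t_0}^*\omega^+\le L^*\omega^+\le A\omega$ on $(0,\infty)$. By \eqref{eq:pointed} and Lemma~\ref{lem:moments}, $\pair{\omega^+}{\nu_x}$ is bounded. So the probability measures $\omega\cdot\nu_x$ are tight on $(0,\infty)$. Let $\omega\cdot\nu$ be a limit point as $x\uparrow R$.

For $x'<x$, Equation~\eqref{eq:pointed} gives $L_{x',t_0}\nu_x\le\nu_x$. Test this against a nonnegative continuous $g$ of compact support. The function $L_{x',t_0}^*g$ is lower semicontinuous, so we may let $x\uparrow R$ and then $x'\uparrow R$. We obtain $L\nu\le\nu$. The support of $\nu$ is therefore invariant under all $\phi_{N,N'}$, so it is all of $(0,\infty)$.

Now let $I-L_{x,t}$ be non-invertible. By compactness, $L_{x,t}^*g=g$ for some nonzero $g\in\cH_{4d,4d}$. Then $|g|\le L^*|g|$ on $(0,\infty)$, while $\pair{L^*|g|}\nu\le\pair{|g|}\nu<\infty$. The set where $|g|<L^*|g|$ is open and $\nu$-null, hence empty.

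If $g(r)=0$ for some $r>0$, then $g$ vanishes at all $\phi_{N,N'}(r)$, and so $g=0$. Thus no nonzero fixed function has a positive zero, and the fixed space has dimension one. Equality in the triangle inequality also shows that $|x|=R$ and that every term of \eqref{eq:adjoint} has the argument of $g(r)$. Comparing $N'$ with the single edge, we find that $w(N')>0$ whenever $r(N')=1$.

Write $x=Re^{i\vartheta}$ and $t=t_0+iy$. Merging $k$ paths of length $k$ gives $r=1$, $\tau=k^k$ and $k(k-1)$ labelled vertices. The cases $k=2,3,4$ give
$$e^{2i\vartheta}4^{iy}=e^{6i\vartheta}27^{iy}=e^{12i\vartheta}256^{iy}=1.$$
Thus $(27/64)^{iy}=16^{iy}=1$, which forces $y=0$ and $e^{2i\vartheta}=1$. A chain of two copies of a network of resistance $1/2$ has $r=1$ and an odd number of labelled vertices. Hence $x=R$.

The coefficients in \eqref{eq:adjoint} are now positive. So $g$ has constant argument on a dense subset of $(0,\infty)$, and a multiple $h$ of $g$ is positive. Finally, $\pair h{\nu-L\nu}=0$ gives $L\nu=\nu$.
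\end{proof}

\begin{proposition}\label{prop:B}
Let $t_0$ be regular. Then $R(t)$ extends holomorphically to a complex neighbourhood of $t_0$, in which, uniformly,
$$[x^n]B(x,t)=\psi(t)\,n^{-5/2}R(t)^{-n}(1+O(1/n))$$
with $\psi$ holomorphic and nonzero. Near any point $t_0+iy$ with real $y\ne0$ we have, uniformly, $[x^n]B(x,t)=O((R(t_0)+\delta)^{-n})$ for some $\delta>0$.
\end{proposition}

\begin{proof}
If $I-L$ were invertible, Lemmas~\ref{lem:spectrum} and~\ref{lem:schema}(a) would show that $a=\pair1\alpha$ converges beyond $R$. So $I-L$ is not invertible, and Lemma~\ref{lem:spectrum} provides $h$ and $\nu$.

Take $\Psi=\pair z{J(\delta_1e^\beta)}$. By \eqref{eq:foster}, $[x^n]B=[x^{n-2}]\Psi/(2n-2)$. At $(R,t_0)$, both $\Phi_x$ and $\Phi_{\alpha\alpha}(\nu,\nu)$ are nonzero positive measures, and $\Psi_\alpha(\nu)>0$. So Lemma~\ref{lem:schema}(b) gives the first claim. For real $t$ the function $x_0(t)$ of that lemma equals $R(t)$, since the coefficients are positive. Lemma~\ref{lem:schema}(a), applied at $t_0+iy$, gives the second claim.
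\end{proof}

\subsection{Moments in random SP graphs}

\begin{proof}[Proof of Theorem~\ref{thm:2conn}(i)]
We have $\Ex[Z_n^t]=[x^n]B(x,t)/[x^n]B(x,0)$. Apply Lemma~\ref{lem:regular} and Proposition~\ref{prop:B}. The locally defined functions fit together, because the asymptotic formula determines them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any real $t_0$ and put $R=R(t_0)$. The key point is that
$$RB''(R,t_0)>1.$$
If $t_0$ is regular, then $B''(R,t_0)=\infty$ by Proposition~\ref{prop:B}. Otherwise $Ra(R)=1$, and the inequality follows from \eqref{eq:strict}.

So there is $u_0\in(0,R)$ with $u_0B''(u_0,t_0)=1$. By \eqref{eq:CB}, the series $u=xC'(x,t)$ solves $u=xe^{B'(u,t)}$. The right-hand side is holomorphic on the open set $|u|<R(\Re t)$. By \cite[Proposition IV.5]{FS}, $u(x,t_0)$ has radius of convergence $x_0=u_0e^{-B'(u_0,t_0)}$, and $u(x_0,t_0)=u_0$. We apply Lemma~\ref{lem:schema} with $E=\mathbb C$ and $\Psi=u$. Here $L_x=uB''(u,t)$.

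The coefficients of $x$ and $x^2$ in $u(x,t_0)$ are positive. Hence $|u|<u_0$ and $|L_x|<1$ when $|x|\le x_0$ and $x\ne x_0$. Part (b) of the lemma applies with $h=\nu=1$. Since $\Ex[X_n^t]=[x^n]u(x,t)/[x^n]u(x,0)$, the theorem follows, uniformly in a complex neighbourhood of $t_0$.
\end{proof}

\subsection{Limiting distributions and large deviations}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
We have shown that, uniformly in a complex neighbourhood of each point of $\cT$,
\begin{equation}\label{eq:quasi}
\Ex[W_n^t]=c(t)e^{n\Lambda(t)}(1+O(1/n)).
\end{equation}
For $t\in\cT$, let $\Pb_t$ be the law with density $W_n^t/\Ex[W_n^t]$, and put $V_n=\log W_n-n\Lambda'(t)$. The characteristic function of $V_n$ under $\Pb_t$ is
$$\varphi_n(y)=e^{-iyn\Lambda'(t)}\,\Ex[W_n^{t+iy}]/\Ex[W_n^t].$$

We claim that $\varphi_n(y)$ decays exponentially in $n$, locally uniformly in $t\in\cT$ and $y\ne0$. For $Z_n$ this follows from Proposition~\ref{prop:B}. For $X_n$, use the notation of the previous proof at the point $t_0+iy$. For $|x|\le x_0$ we have $|u|\le u_0$, so $|L_x|\le1$. Equality would force $\tau(G)^{iy}$ to be the same for all 2-connected SP graphs with the same number of vertices. Adding a chord changes $\tau$ from $4$ to $8$ in a 4-cycle, and from $5$ to $11$ in a 5-cycle. We would get $2^{iy}=(11/5)^{iy}=1$, which is impossible. So Lemma~\ref{lem:schema}(a) proves the claim.

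By \eqref{eq:quasi} and Cauchy's estimate, $V_n$ has variance $n\Lambda''(t)+O(1)$ under $\Pb_t$. If this were bounded, we would have $|\varphi_n(y)|\ge1/2$ for a small fixed $y\ne0$ and all $n$, contrary to the claim. Hence $\Lambda''>0$, and (i) follows from the Quasi-Powers Theorem.

For (ii) we use the Fourier argument of Stone~\cite{Stone} under the tilted law. To obtain uniformity, we let $t=t_n$ converge to some $t_0\in\cT$. By \eqref{eq:quasi}, $\varphi_n(y/\sqrt n)\to e^{-\Lambda''(t_0)y^2/2}$, and $|\varphi_n(y)|\le Ae^{-\delta ny^2}$ for small $|y|$ and some $\delta>0$. Together with the claim, Fourier inversion gives
$$\sqrt{2\pi n\Lambda''(t)}\;\Ex_t[g(V_n)]\to\int g(v)\,dv$$
for every continuous integrable $g$ whose Fourier transform has compact support. Apply this to $g(v)=e^{iyv}g_0(v)$ for all real $y$, where $g_0(v)=(\sin(\varepsilon v)/v)^2$. By L\'evy's continuity theorem, the measures $\sqrt{2\pi n\Lambda''(t)}\,g_0(v)\Pb_t[V_n\in dv]$ converge weakly to $g_0(v)\,dv$. Choose $\varepsilon$ so that $g_0>0$ on $[0,\log\lambda]$. Then (ii) follows, because the probability in question equals
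$$\Ex[W_n^t]\,e^{-nt\Lambda'(t)}\,\Ex_t\big[e^{-tV_n};\,0\le V_n\le\log\lambda\big].$$

For (iii), put $\Delta=\log\frac{3+\sqrt5}2$. Every SP graph on $n\ge2$ vertices is a spanning subgraph of a 2-tree. Among 2-trees, the maximum of $\tau$ is the Fibonacci number $F_{2n-2}=\Theta(e^{\Delta n})$, and the fan attains it~\cite{RSW}. The path attains the minimum $1$. Both graphs have $n!/2$ labellings for $n\ge5$, and there are at most $e^{An}n!$ connected SP graphs~\cite{BGKN}. Hence
$$\max(0,t\Delta)-A\le\Lambda(t)\le\max(0,t\Delta)\qquad(t\in\mathbb R).$$
As $\Lambda'$ is continuous and strictly increasing, its range is $(0,\Delta)$.
\end{proof}

\section{Large negative moments in 2-connected graphs}\label{sec:negative}

Let $\theta=-t\ge7/2$ and $x=R$. We show that the moment is carried by graphs consisting of one long ring of small pieces. A similar transition, driven by loop weights, is known in models of RNA folding~\cite{ENON}.

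By Lemma~\ref{lem:small}, $\sum_Q\ell(Q)w(Q)\le|\ba|<\infty$. By \eqref{eq:foster} this gives $B''(R)<\infty$, so $t$ is not regular by Proposition~\ref{prop:B}. Thus $Rw(Q)$ is a probability distribution on non-series networks. Let $Q_1,Q_2,\dots$ be independent samples from it, with resistances $r_i$ and sizes $\ell_i$. Write $r_{[k]}=r_1+\dots+r_k$ and $\ell_{[k]}=\ell_1+\dots+\ell_k$. Summing over the networks $N$ with $k$ pieces, with weights $Rw(N)$, is the same as averaging over $Q_1,\dots,Q_k$.

We have $\Ex[r_1]\le\Ex[\ell_1]<\infty$ and $\Ex[r_1^{-\theta}]=R|J\alpha|<\infty$. For $0<\gamma\le\theta$ and $k\ge1$,
\begin{equation}\label{eq:sums}
\Ex\big[r_{[k]}^{-\gamma}\big]=O(k^{-\gamma}),\qquad\Ex\big[\ell_{[k]}r_{[k]}^{-\gamma}\big]=O(k^{1-\gamma}).
\end{equation}
The first bound follows from \eqref{eq:jensen}. For $k\ge2$, the second expectation is at most $k\,\Ex[\ell_1]\,\Ex[r_{[k-1]}^{-\gamma}]$. For $k=1$ it is finite, since \eqref{eq:pointed} gives $|J\ba|\le|J\alpha|+|H|\,|\ba|\,\pair{z^{-\theta}}K<\infty$.

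Put $\varepsilon=1/(4\theta+8)$. Call a piece \emph{large} if its size is at least $\varepsilon n$. Let $\cA_k$ be the event that none of $Q_1,\dots,Q_k$ is large.

\begin{lemma}\label{lem:nolarge}
Let $j\in\{-1,0,1\}$ and $0<\gamma\le\theta$. Uniformly in $0<\delta\le2$ and $m\ge n/2$,
$$\sum_{k\le\delta n}k^j\,\Ex\big[r_{[k]}^{-\gamma};\ \ell_{[k]}=m,\ \cA_k\big]=O(\delta n^{j-\gamma}).$$
\end{lemma}

\begin{proof}
By \eqref{eq:jensen} and symmetry, we may replace $r_{[k]}^{-\gamma}$ by $k^{-\gamma}r_1^{-\gamma}$. The events $\{\ell_{[k]}=m\}\cap\cA_k$ are disjoint. For $q\le k<2q$, each implies $\sum_{i=2}^{2q}\ell_i\mathbf 1_{\ell_i<\varepsilon n}\ge n/4$. This event is independent of $Q_1$. By Chernoff's bound its probability is at most $(8eq\Ex[\ell_1]/n)^{1/(4\varepsilon)}=O((q/n)^{\theta+2})$. So these values of $k$ contribute $O(q^{j-\gamma}(q/n)^{\theta+2})$. Now sum over the powers of two $q\le\delta n$.
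\end{proof}

\begin{lemma}\label{lem:local}
The probabilities $\pi_n=\Pb[\ell_1=n]$ are $O(n^{1-\theta})$. Moreover, for $2<\gamma\le\theta-1$, the sum of $w(S)r(S)^{-\gamma}$ over the series networks of size $n$ is $O(n^{-\gamma})$.
\end{lemma}

\begin{proof}
Split a non-series network of size $n\ge2$ into a largest series component $S$ and the remaining network $N$. Together they have $k\ge3$ pieces of total size $n+1$. The pair has weight $Rw(S)w(N)(r(S)+r(N))^{-\theta}$. A sequence of $k$ pieces can be divided between $S$ and $N$ in fewer than $k$ ways. Fix $T$. We bound the contributions to $\pi_n$ in four cases.

If no piece is large, the contribution is $O(n^{1-\theta})$, by Lemma~\ref{lem:nolarge} with $j=1$.

If some piece is large and the others have total size greater than $T$, the contribution is at most
$$R^{-1}\max_{\varepsilon n\le m<n}\pi_m\sum_{k\ge3}k^2\,\Ex\big[r_{[k-1]}^{-\theta};\ \ell_{[k-1]}>T\big].$$
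The sum tends to $0$ as $T\to\infty$, by \eqref{eq:sums} and because $\theta>3$.

If a large piece lies in $S$ and the others have total size at most $T$, we discard the resistance of the large piece. By Lemma~\ref{lem:small}, the contribution is at most
$$\pair{z^{-\theta}}{K(\alpha+\sigma)}\max_{n-T\le m<n}\pi_m\le0.999\max_{n-T\le m<n}\pi_m.$$

In the remaining case $\ell(S)\le T$. Then there are $j\ge(n-1)/T$ series components, all of size at most $T$. The contribution is at most $\sum_{j\ge(n-1)/T}2A_T^j/j!$ for a constant $A_T$, which is $O(n^{1-\theta})$.

For $T$ large enough and all large $n$, we conclude that
$$n^{\theta-1}\pi_n\le A+0.9999\max_{m<n}m^{\theta-1}\pi_m.$$
This proves the first claim. For the second, the networks with no large piece contribute $O(n^{-\gamma})$ by Lemma~\ref{lem:nolarge}. The others contribute $O(n^{1-\theta})\sum_{k\ge2}k\,\Ex[r_{[k-1]}^{-\gamma}]=O(n^{1-\theta})$.
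\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2conn}(ii)]
We show that
\begin{equation}\label{eq:ring}
R^n[x^n]B(x,t)\sim\frac12\Big(\frac{\Ex[r_1]}{\Ex[\ell_1]}\Big)^{-\theta}n^{-\theta-1}.
\end{equation}
Dividing by the estimate of Proposition~\ref{prop:B} at $t=0$ then gives the theorem.

Orient each edge of the tree of bricks towards its larger side, breaking ties arbitrarily. The tree has a sink, and all networks around a sink have size at most $n/2$. We distinguish three cases.

\emph{An R-brick with no large piece.} A graph has at most one such brick. Otherwise, both sides of a tree edge between two of them would have size less than $\varepsilon n$. So these graphs contribute exactly
$$\sum_{k\ge3}\frac1{2k}\,\Ex\big[r_{[k]}^{-\theta};\ \ell_{[k]}=n,\ \cA_k\big].$$
The terms with $k\le\delta n$ give $O(\delta n^{-\theta-1})$, by Lemma~\ref{lem:nolarge}. For $k>\delta n$, the event $r_{[k]}<k\Ex[r_1]/2$ contributes at most $\Ex[r_1^{-\theta}]\,\Pb[r_2+\dots+r_k<k\Ex[r_1]/2]$, which is exponentially small. On the rest, $n^{\theta+1}r_{[k]}^{-\theta}/(2k)$ is bounded.

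Since $\pi_1>0$, the renewal theorem shows that $\ell_{[k]}=n$ holds for some $k$ with probability tending to $1/\Ex[\ell_1]$. Let $k_n$ be the first $k$ with $\ell_{[k]}\ge n$. By the strong law, almost surely $k_n/n\to1/\Ex[\ell_1]$ and $r_{[k_n]}/n\to\Ex[r_1]/\Ex[\ell_1]$, and $\cA_{k_n}$ holds for all large $n$. By bounded convergence, and letting $\delta\to0$, the sum is asymptotic to the right-hand side of \eqref{eq:ring}.

\emph{A sink that is an R-brick with a large piece.} If exactly one piece is large, Lemmas~\ref{lem:nolarge} and~\ref{lem:local} bound the contribution by $O(n^{-\theta})\sum_{\varepsilon n\le m\le n/2}\pi_m=O(n^{2-2\theta})$. Otherwise, select two large pieces and fix the other $k\ge1$. The two selected sizes are at most $n/2$ and sum to $n-\ell_{[k]}$, so there are at most $\ell_{[k]}+1$ choices for them. By \eqref{eq:sums}, the contribution is
$$O(n^{2-2\theta})\sum_{k\ge1}k\,\Ex\big[\ell_{[k]}r_{[k]}^{-\theta}\big]=O(n^{2-2\theta})=o(n^{-\theta-1}).$$

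\emph{A sink that is an M-brick.} Let its components be $N_1,\dots,N_j$ in order of decreasing size, where $j\ge3$. Then $N_1$ and $N_2$ are series networks of size at least $n/(2j)$. Given $N_3,\dots,N_j$, there are at most $j\ell(N_3)$ choices for their sizes. Put $\gamma=\theta-9/8$. Since
$$\Big(\sum_i1/r(N_i)\Big)^{-\theta}\le r(N_1)^{9/8}r(N_2)^{9/8}r(N_3)^{\theta-9/4},$$
we have
$$\tau(G)^t\le r(N_1)^{-\gamma}r(N_2)^{-\gamma}r(N_3)^{-9/4}\prod_{i>3}r(N_i)^{-\theta}\prod_{i}\tau(N_i)^t.$$
The sum of $\ell(N_3)w(N_3)r(N_3)^{-9/4}$ over all $N_3$ is finite, by \eqref{eq:sums}. Each further component contributes a factor of at most $b+1$. By Lemma~\ref{lem:local}, the total is
$$O(n^{-2\gamma})\sum_{j\ge3}\frac{j^{2\gamma+1}(b+1)^{j-3}}{(j-3)!}=O(n^{9/4-2\theta})=o(n^{-\theta-1}).$$
This proves \eqref{eq:ring}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

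For connected graphs, Theorem~\ref{thm:main} covers every real moment. Its proof does not need to decide which exponents are regular, since the block decomposition is subcritical in either case. We have not computed new numerical values of $\varrho(t)$, $\varpi(t)$ or their derivatives.

For 2-connected graphs, the range $-7/2<t\le-2$ remains open. Proposition~\ref{prop:B} gives a purely exponential estimate at every regular $t$ in it. We conjecture that the regular exponents form a half-line $(t_c,\infty)$, and that Theorem~\ref{thm:2conn}(ii) holds for all $t<t_c$. Our results would place $t_c$ in $[-7/2,-2]$. It would be interesting to find its value and the order of $\Ex[Z_n^{t_c}]$.

\end{document}
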